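# Sharp Brunn–Minkowski inequalities for star-shaped sets: the Gaussian measure and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang recently determined the optimal exponent in the Gaussian Brunn–Minkowski inequality for convex bodies containing the origin. We show that convexity is unnecessary: the set of smaller measure need only be star-shaped, and the other set may be arbitrary. We also determine the optimal exponent for every measure with a convex $p$-homogeneous potential, $p>1$. This gives the sharp form of a theorem of Aishwarya and Rotem, and closes the gap between the bounds of Xiong and Yang. Both results follow from a stronger comparison inequality, valid for all densities $e^{-V}$ with $V\ge V(0)=0$ and $V^{1/p}$ convex.

## 1. Introduction

Throughout, $n\ge2$ and $1<p<\infty$. A Borel set $K\subset\mathbb R^n$ is *star-shaped* if $\lambda K\subset K$ for all $\lambda\in[0,1]$. We study the inequality

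$$
\mu((1-t)K+tL)^q\ge(1-t)\mu(K)^q+t\mu(L)^q,\qquad 0\le t\le1, \tag{1}
$$

which becomes stronger as $q$ increases. Minkowski combinations of Borel sets are analytic, hence Lebesgue measurable. Put

$$
q_{n,p}=1-\frac{n-1}{n}\,
\frac{\Gamma(1+\frac np)\,\Gamma(1+\frac{n-2}p)}{\Gamma(1+\frac{n-1}p)^2}.
$$

In particular,

$$
q_{n,2}=1-\frac2{n-1}\frac{\Gamma(\frac n2)^2}{\Gamma(\frac{n-1}2)^2}.
$$

### Previous results

Gardner and Zvavitch [GZ] asked whether the Gaussian measure satisfies (1) with $q=1/n$ for convex bodies containing the origin. Nayar and Tkocz [NT] gave a counterexample, and Kolesnikov and Livshyts [KL] proved (1) with $q=1/(2n)$. To our knowledge, the best results to date are the following.

* **Gaussian measure, convex bodies containing the origin.** Yang [Y] proved that the optimal exponent is $q_{n,2}$.
* **Density $e^{-|x|^p/p}$, convex bodies containing the origin.** Xiong and Yang [XY] proved that the optimal exponent lies between $\frac1n e^a a^{n/p}\,\Gamma(1-\frac np,a)$ and $q_{n,p}$. Here $a=(p-1)n/p$ and $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. They extended the lower bound to convex $p$-homogeneous potentials.
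* **Star-shaped sets.** Aishwarya and Rotem [AR] proved (1) with $q=\frac{p-1}{pn}$ when both sets are star-shaped and $d\mu=e^{-V}dx$, with $V:\mathbb R^n\to[0,\infty)$ convex and $p$-homogeneous.

The exponent $1/n$ is available under different hypotheses. It holds for origin-symmetric convex bodies in the Gaussian case [EM] and for rotationally invariant log-concave measures [CR]; see also the announced proof of the logarithmic Brunn–Minkowski conjecture [O]. Gaussian inequalities with barycentric correction factors, which require the Minkowski combination to be convex, are due to Han–Zhu and Ammari; see [A].

### New results

Let $\mathcal M_{n,p}$ be the class of measures on $\mathbb R^n$ with density proportional to $e^{-N^p}$, where

$$
N:\mathbb R^n\to[0,\infty]\ \text{ is convex and lower semicontinuous},\qquad N(0)=0.
$$

No symmetry, homogeneity or finiteness of total mass is assumed. The class contains all the measures of [AR], since a nonnegative $1$-homogeneous function with convex sublevel sets is convex. It also contains their restrictions to closed convex sets containing $0$. For example, $\mathcal M_{n,2}$ contains the Gaussian measure and $e^{-|x|^2-|x|^4}dx$.

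Define a probability measure $\nu$ on $(0,\infty)$ and a polynomial $\Phi$ by

$$
d\nu=w(x)\,dx,\qquad w(x)=px^{p-1}e^{-x^p},
$$

$$
\Phi(b)=\frac{\int(x+b)^n\,d\nu}{\int x^n\,d\nu}
=\sum_{j=0}^n\binom nj\frac{\Gamma(1+\frac{n-j}p)}{\Gamma(1+\frac np)}\,b^j .
$$

The function $\Phi$ is an increasing bijection from $[0,\infty)$ onto $[1,\infty)$.

**Theorem 1.** Let $\mu\in\mathcal M_{n,p}$. Let $K$ be star-shaped and let $L$ be any Borel set with $0<\mu(K)\le\mu(L)<\infty$. Define $b\ge0$ by $\mu(L)=\Phi(b)\mu(K)$. Then

$$
\mu((1-t)K+tL)\ge\Phi(tb)\,\mu(K),\qquad 0\le t\le1. \tag{2}
$$

Equality holds for every $b$ and $t$ when $N(x)=\max(x_n,0)$, $K=\{(x',x_n):|x'|\le x_n\}$ and $L=K-be_n$.

Thus (2) is the best possible bound over $\mathcal M_{n,p}$ for each value of $t$ and of $\mu(L)/\mu(K)$.

**Theorem 2.**

1. Under the hypotheses of Theorem 1, inequality (1) holds with $q=q_{n,p}$. It is strict if $\mu(K)<\mu(L)$ and $0<t<1$. In particular, (1) holds with this exponent for any two star-shaped sets of finite positive measure.
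2. We have $q_{n,p}>\frac{p-1}{pn}$.
3. Let $V:\mathbb R^n\to[0,\infty)$ be any convex, positively $p$-homogeneous function with $V\not\equiv0$, and let $d\mu=e^{-V}dx$. Then $q_{n,p}$ is the optimal exponent for $\mu$, both for star-shaped sets and for convex bodies containing the origin.

Yang's theorem is the special case of part 3 with $V=|x|^2/2$ and both sets convex. Even in that case, (2) is strictly stronger whenever the two measures differ and $0<t<1$. For Gaussian star-shaped sets, the exponent $1/(2n)$ of [AR] is replaced by the optimal one. In the plane it rises from $1/4$ to $1-2/\pi$, and $\Phi(b)=1+\sqrt\pi\,b+b^2$. Part 3 also shows that the upper bound of [XY] is the true value for every $p>1$.

### Method

We apply the classical Brunn–Minkowski inequality inside the sublevel sets of $N$. This gives a one-dimensional problem, in which a star-shaped set becomes a mixture of truncated cones. We solve that problem for one truncated cone, show that the infinite cone is the worst case, and combine the solutions with a single monotone transport.

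The idea of choosing data separately for each ray length, and proving monotonicity in that length, comes from Yang's infinitesimal argument [Y]. Here it is carried out at finite distance, which is what removes convexity. Level sets and monotone transport are standard tools for Prékopa–Leindler type inequalities; see [G]. The narrow cones that show optimality come from [NT] and [XY].

## 2. Reduction to one dimension

Fix $t\in(0,1)$, the endpoints being trivial. Write

$$
\Psi(A)=\Phi\big(t\,\Phi^{-1}(A)\big),\qquad A\ge1.
$$

**Proposition 3.** Let $\varphi_0,\varphi_1:(0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and suppose that $s\mapsto\varphi_0(s^{1/n})^n$ is concave. Let $\varphi_t:(0,\infty)\to[0,\infty]$ be a Borel function such that

$$
\varphi_t((1-t)r+tx)\ge(1-t)\varphi_0(r)+t\varphi_1(x)
\quad\text{whenever }\varphi_0(r)\varphi_1(x)>0. \tag{3}
$$

Put $I_i=\int\varphi_i^n\,d\nu$. If $0<I_0\le I_1<\infty$, then $I_t\ge\Psi(I_1/I_0)\,I_0$.

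**Proof of Theorem 1, assuming Proposition 3.** Normalize the density to be $e^{-N^p}$. Set

$$
C_r=\{N\le r\},\qquad\varphi_E(r)=|E\cap C_r|^{1/n},
$$

where $|\cdot|$ denotes volume. Since $e^{-N^p}=\nu([N,\infty))$, Tonelli's theorem gives

$$
\mu(E)=\int\varphi_E^n\,d\nu. \tag{4}
$$

Take $\varphi_0=\varphi_K$, $\varphi_1=\varphi_L$ and $\varphi_t=\varphi_{(1-t)K+tL}$. Convexity of $N$ gives $(1-t)C_r+tC_x\subset C_{(1-t)r+tx}$. Thus (3) follows from the classical Brunn–Minkowski inequality for $K\cap C_r$ and $L\cap C_x$.

The functions $\varphi_0,\varphi_1$ are nondecreasing, and finite by (4). For $0<r<\infty$, the set $\{N=r\}$ meets each ray from $0$ at most once, because $N(\lambda x)\le\lambda N(x)$ for $0<\lambda<1$. This set therefore has volume zero, so $\varphi_0,\varphi_1$ are continuous.

Write $\rho_E$ for the radial function of $E$. In polar coordinates,

$$
\varphi_0(r)^n=\frac1n\int_{S^{n-1}}h_u(r)^n\,du,\qquad
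h_u(r)=\min\{\rho_K(u),\rho_{C_r}(u)\}.
$$

The function $h_u$ is nonnegative, nondecreasing and concave, and it is finite for almost every $u$. For such $u$ it is an infimum of functions $a+cr$ with $a,c\ge0$. Each $(a+cs^{1/n})^n$ is concave in $s$, by the binomial formula. Hence $h_u(s^{1/n})^n$ is concave, and so is $\varphi_0(s^{1/n})^n$. Proposition 3 and (4) now give (2).

In the stated example, $(1-t)K+tL=K-tbe_n$, and $|(K-tbe_n)\cap C_r|=c_n(r+tb)^n$ with $c_n$ depending only on $n$. Equality follows from (4). ∎

## 3. Truncated cones

For $b,S\ge0$, define

$$
F(b,S)=\int(b+\min(x,S))^n\,d\nu,\qquad
G(b,S)=\int(b+\min(x,S))^{n-1}\,d\nu,
$$

$$
f(b,S)=(b+S)^{n-1}e^{-S^p}.
$$

Then $F$ is $C^1$, with $\partial_bF=nG$ and $\partial_SF=nf$.

Given $R>0$, $0\le S\le R$ and $b>0$, put $T=(1-t)R+tS$ and

$$
\psi_0(r)=\min(r,R),\qquad
\psi_1(x)=b+\min(x,S),\qquad
\psi_t(z)=tb+\min(z,T).
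$$

Subscripts $0,1,t$ on $F,G,f$ denote evaluation at $(0,R)$, $(b,S)$, $(tb,T)$ respectively. Thus $F_i=\int\psi_i^n\,d\nu$.

Call $(R,S,b)$ **balanced** if $0<S<R$ and

$$
\frac{G_t}{G_1}=\frac{f_t}{f_1}=:k.
$$

In §§3.1–3.3 we fix a balanced triple. Existence is proved in §3.4.

### 3.1. A coupling

Define an increasing $C^1$ diffeomorphism $x=x(z)$ of $(0,\infty)$ by

$$
k\int_{x(z)}^\infty\psi_1^{n-1}\,d\nu=\int_z^\infty\psi_t^{n-1}\,d\nu.
$$

It is smooth away from $T$. Since $f_t=kf_1$,

$$
x(T)=S,\qquad z^p-x^p=T^p-S^p\quad(z\ge T). \tag{5}
$$

In §§3.1–3.3, primes denote derivatives in $z$. Put

$$
\alpha=\frac{t\psi_1(x)}{\psi_t(z)},\qquad
\beta=tx',\qquad
\eta=\frac{tx}z,\qquad
\theta=\frac{(x^p)'}{(z^p)'}=t^{-p}\eta^{p-1}\beta.
$$

Differentiating the definition of $x$ gives

$$
k(\alpha/t)^{n-1}\theta=e^{x^p-z^p}. \tag{6}
$$

**Lemma 4.** On $(0,\infty)$ we have

$$
x<z,\qquad 0<\eta\le\beta\le\alpha<1,\qquad\theta\le1.
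$$

Moreover, $\alpha$ is nonincreasing and $\eta$ is nondecreasing.

**Proof.** *Step 1: preliminaries.* Since $tb<b$ and $S<T$, the ratio $\psi_1(y)/\psi_t(y)$ is nonincreasing and nonconstant. The function $k\psi_1^{n-1}-\psi_t^{n-1}$ has $\nu$-integral zero. It is therefore positive near $0$, negative near $\infty$, and changes sign once. Its integral over each $(0,z)$ is positive. This gives $x<z$, that is, $\eta<t$.

We have $\eta'=(\beta-\eta)/z$ everywhere. On $(0,T]$ we have $\alpha=(\eta z+tb)/(z+tb)$, so $\eta<\alpha<1$ there. On $(0,T)$,

$$
\alpha'=\frac{\beta-\alpha}{z+tb},\qquad
\alpha-\eta=\frac{tb(1-\eta)}{z+tb}=\frac{tb(1-\alpha)}z. \tag{7}
$$

Logarithmic differentiation of (6) gives

$$
\frac{\beta'}\beta=-(n-1)\frac{\alpha'}\alpha-(p-1)\frac{\eta'}\eta+pz^{p-1}(\theta-1). \tag{8}
$$

As $z\to0$, we have $\alpha\to1$, so $\theta\to\theta_0=t^{n-1}/k$ by (6). Hence $(x/z)^p\to\theta_0$. It follows that $\eta$ and $\beta$ have the same limit $\eta_0=t\theta_0^{1/p}\in(0,t]$.

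By (5), $\theta=1$ on $[T,\infty)$. There, $\beta=t^p\eta^{1-p}>t>\eta$.

*Step 2: $\beta\le\alpha$ on $(0,T]$.* At a point of $(0,T)$ where $\beta=\alpha$, equations (7) and (8) give

$$
\Big(\log\frac\beta\alpha\Big)'=\frac{Q_1}{xz},\qquad
Q_1:=pxz^p\big(t^{-p}\eta^{p-1}\alpha-1\big)-(p-1)b(1-\alpha).
$$

Suppose that $(z_1,z_2)$ is a component of $\{\beta>\alpha\}\cap(0,T)$. The limits at $0$ show that $z_1>0$. Thus $Q_1(z_1)\ge0$, and so $t^{-p}\eta^{p-1}\alpha>1$ at $z_1$.

On $(z_1,z_2)$, all of $x,z,\alpha,\eta$ increase strictly. Therefore $Q_1(z_2)>0$ and $\theta(z_2)>1$. Since $\theta(T)=1$, we get $z_2<T$. But then $\beta=\alpha$ and $(\log(\beta/\alpha))'\le0$ at $z_2$, contradicting $Q_1(z_2)>0$.

*Step 3: $\beta\ge\eta$ on $(0,T]$.* By (7) and (8), on $(0,T)$,

$$
\Big(\log\frac\beta\eta\Big)'
=(n-1)\frac{\alpha-\beta}{t(x+b)}+p\,\frac{\eta-\beta}{z\eta}+pz^{p-1}(\theta-1). \tag{9}
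$$

Suppose that $(z_1,z_2)$ is a component of $\{\beta<\eta\}$. By Step 1, $z_2<T$.

Suppose first that $z_1=0$. As $z\to0$, the first term in (9) has a positive limit, the second is positive, and the third tends to $0$. Thus $\log(\beta/\eta)$ increases near $0$ from its limit $0$. This contradicts $\beta<\eta$.

Suppose now that $z_1>0$. At a point where $\beta=\eta$, the right side of (9) equals $(1-\eta)Q_2$, where

$$
Q_2:=\frac{(n-1)b}{(x+b)(z+tb)}
-p\,\frac{z^p-x^p}{z-x}\cdot\frac{1-\eta/t}{1-\eta}.
$$

Hence $Q_2(z_1)\le0\le Q_2(z_2)$. On $(z_1,z_2)$, however, $x$ and $z$ increase while $\eta$ decreases. The first term of $Q_2$ therefore decreases strictly, and both positive fractions in the second term increase. So $Q_2$ decreases strictly, a contradiction.

*Step 4: conclusion.* On $[T,\infty)$, $\alpha$ is constant, $\eta$ increases, and $\beta=t^p\eta^{1-p}$ decreases. Thus $\eta\le\beta\le\alpha<1$ everywhere. The formulas for $\alpha'$ and $\eta'$ give the asserted monotonicity. Finally, by (6) and the monotonicity of $\alpha$,

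$$
e^{-x(z)^p}=\int_z^\infty k^{-1}(t/\alpha)^{n-1}\,d\nu
\ge k^{-1}\big(t/\alpha(z)\big)^{n-1}e^{-z^p}=\theta(z)e^{-x(z)^p}.
$$

Hence $\theta\le1$. ∎

Define

$$
r=r(z)=\frac{z-tx}{1-t}.
$$

By Lemma 4, this is an increasing $C^1$ diffeomorphism of $(0,\infty)$, and $r(T)=R$. Consequently $\psi_t(z)=(1-t)\psi_0(r)+t\psi_1(x)$. We record that

$$
(1-t)\psi_0(r)=(1-\alpha)\psi_t(z),\qquad
(1-t)r=(1-\eta)z,\qquad
(1-t)r'=1-\beta. \tag{10}
$$

### 3.2. Global minimality

The next lemma says that moving the mass of $\psi_1^n\,d\nu$ by an increasing map cannot decrease the interpolated mass.

**Lemma 5.** Let $\xi:(0,\infty)\to(0,\infty)$ be $C^1$, with $\xi'>0$ and with $\xi^p-x^p$ bounded above. Define $Y>0$ and $\zeta$ by

$$
Y^nw(\xi)\xi'=\psi_1(x)^nw(x)x',\qquad\zeta=(1-t)r+t\xi.
$$

Then

$$
\int_0^\infty\big((1-t)\psi_0(r)+tY\big)^nw(\zeta)\zeta'\,dz\ge F_t.
$$

**Proof.** Denote the integrand by $\Lambda$. Put $P=\psi_t(z)^nw(z)$, so that $\int_0^\infty P\,dz=F_t$. Set

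$$
y=\frac Y{\psi_1(x)},\quad u=\frac\xi x,\quad v=\frac{\xi'}{x'},\quad
D=\xi^p-x^p,\quad\delta=\eta\Big(\frac zx\Big)^p=t^p\eta^{1-p}=\frac\beta\theta.
$$

The definition of $Y$ says that $y^nu^{p-1}v=e^D$. By (10), $\zeta=z(1-\eta+\eta u)$ and

$$
\frac\Lambda P=(1-\alpha+\alpha y)^n(1-\eta+\eta u)^{p-1}(1-\beta+\beta v)\,e^{z^p-\zeta^p}.
$$

Convexity of the $p$-th power gives $\zeta^p-z^p\le z^p\eta(u^p-1)=\delta D$. Concavity of the logarithm then gives

$$
\begin{aligned}
\log\frac\Lambda P
&\ge n\alpha\log y+(p-1)\eta\log u+\beta\log v-\delta D\\
&=(\alpha-\delta)D-(\alpha-\beta)\log(u^{p-1}v)-\frac{p-1}p(\beta-\eta)\log(u^p).
\end{aligned}
$$

Now $u^{p-1}v=1+D'/(x^p)'$ and $u^p=1+D/x^p$. Since $\eta\le\beta\le\alpha$, we may apply $\log(1+s)\le s$ to both logarithms. This yields

$$
P\log\frac\Lambda P\ge
P\Big(\alpha-\delta-\frac{p-1}p\,\frac{\beta-\eta}{x^p}\Big)D-mD',
\qquad m:=\frac{P(\alpha-\beta)}{(x^p)'}\ge0. \tag{11}
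$$

We claim that the right side of (11) is $-(mD)'$. By (6),

$$
m=tk\,\psi_1(x)^ne^{-x^p}-\delta\,\psi_t(z)^ne^{-z^p}. \tag{12}
$$

This function is continuous, and piecewise $C^1$. Its derivative has three contributions.

* Differentiating $\psi_1(x)^n$ and $\psi_t(z)^n$ gives $0$ for $z>T$. For $z<T$ it gives $n\psi_t(z)^{n-1}e^{-z^p}(\beta/\theta-\delta)=0$.
* Differentiating the exponentials gives $-\alpha P+\delta P$.
* Since $\delta'=-(p-1)\delta(\beta-\eta)/(z\eta)$, differentiating $\delta$ gives $\frac{p-1}pP(\beta-\eta)/x^p$.

This proves the claim. Since $\Lambda\ge P+P\log(\Lambda/P)$, we obtain

$$
\int_\varepsilon^Z\Lambda\,dz\ge\int_\varepsilon^ZP\,dz+m(\varepsilon)D(\varepsilon)-m(Z)D(Z).
$$

By (12), $0\le m\le tk(b+S)^ne^{-x^p}$. Since $D\ge-x^p$, we have $\liminf_{\varepsilon\to0}m(\varepsilon)D(\varepsilon)\ge0$. Since $D$ is bounded above, we have $\limsup_{Z\to\infty}m(Z)D(Z)\le0$. The lemma follows. ∎

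### 3.3. A boundary inequality

The following estimate will give monotonicity in $R$.

**Lemma 6.** Every balanced triple satisfies

$$
F_t\ge tkF_1+(1-t)\frac{f_t}{f_0}F_0.
$$

**Proof.** The change of variables $x=x(z)$ gives

$$
F_t-tkF_1=\int_0^\infty\big(\psi_t(z)-t\psi_1(x)\big)\psi_t(z)^{n-1}w(z)\,dz
=(1-t)\int_0^\infty\psi_0(r)\psi_t(z)^{n-1}w(z)\,dz.
$$

We compare the last integral with

$$
\frac{f_t}{f_0}F_0=\frac{f_t}{f_0}\int_0^\infty\psi_0(r)^nw(r)r'\,dz.
$$

The interval $[T,\infty)$ contributes $Rf_t$ to both. So it suffices to compare the integrands for $z<T$.

Put $\alpha_T=\alpha(T)$ and $\omega=(r/z)^{p-1}r'$. For $z\le T$, (10) gives $\psi_t(z)/r=(1-t)/(1-\alpha)$. After taking logarithms, the required comparison becomes

$$
(n-1)\log\frac{1-\alpha_T}{1-\alpha}+(r^p-z^p)-(R^p-T^p)-\log\omega\ge0. \tag{13}
$$

On the other hand, (6) at $z$ and at $T$ gives

$$
(n-1)\log\frac\alpha{\alpha_T}+(z^p-x^p)-(T^p-S^p)+\log\theta=0. \tag{14}
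$$

We show that each of the four terms in (13) is at least $\lambda$ times the corresponding term in (14), where

$$
\lambda=\frac{R^p-T^p}{T^p-S^p}.
$$

First we check that

$$
\frac t{1-t}\le\lambda\le\frac{\alpha_T}{1-\alpha_T}. \tag{15}
$$

The left inequality is $T^p\le(1-t)R^p+tS^p$. For the right one, put $c_0=(1-t)(T/R)^{p-1}$ and $c_1=t(T/S)^{p-1}$. Convexity of $s^{1-p}$ gives $c_0+c_1\ge1$. Also $c_1=\beta(T)\le\alpha_T$. Since $R>S$,

$$
T^p=c_0R^p+c_1S^p\ge(1-c_1)R^p+c_1S^p\ge(1-\alpha_T)R^p+\alpha_TS^p,
$$

which is the right inequality in (15).

*First terms.* Since $\alpha\ge\alpha_T$, (15) gives

$$
\log\frac{1-\alpha_T}{1-\alpha}=\int_{\alpha_T}^\alpha\frac{ds}{1-s}
\ge\lambda\int_{\alpha_T}^\alpha\frac{ds}s=\lambda\log\frac\alpha{\alpha_T}.
$$

*Second terms.* The function

$$
s\mapsto\Big(\frac{1-ts}{1-t}\Big)^p-1-\lambda(1-s^p)
$$

is convex on $[0,1]$ and vanishes at $S/T$ and at $1$. It is therefore nonnegative on $[0,S/T]$. Since $\eta$ is nondecreasing, $x/z\le S/T$. Taking $s=x/z$ gives $r^p-z^p\ge\lambda(z^p-x^p)$.

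*Third terms.* Here equality holds by the definition of $\lambda$.

*Fourth terms.* We have $(1-t)r+tx=z$ and $(1-t)r'+tx'=1$. The arithmetic–geometric mean inequality gives $\omega^{1-t}\theta^t\le1$. Since $\log\theta\le0$, (15) yields

$$
-\log\omega\ge\frac t{1-t}\log\theta\ge\lambda\log\theta.
$$

Thus (13) follows from (14). ∎

### 3.4. The infinite cone is the worst case

**Lemma 7.** For every $A>1$ and $R>0$ there is a balanced triple $(R,S,b)$ with

$$
F_1=AF_0,\qquad F_t\ge\Psi(A)F_0.
$$

**Proof.** Fix $A$. For $0\le S\le R$, the equation $F(b,S)=AF(0,R)$ has a unique solution $b=b(R,S)>0$. By the implicit function theorem it is $C^1$, with

$$
\partial_Sb=-f_1/G_1,\qquad\partial_Rb=Af_0/G_1.
$$

Let $H(R,S)=F_t/F_0$ for this choice of $b$. Then

$$
\partial_SH=\frac{ntf_t}{F_0}\Big(1-\frac{J(tb,T)}{J(b,S)}\Big),
$$

where

$$
J(b,S):=\frac{G(b,S)}{f(b,S)}
=e^{S^p}\int\Big(\frac{b+\min(x,S)}{b+S}\Big)^{n-1}d\nu.
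$$

We have $J(b,0)=1$. For $S>0$, $J(b,S)$ exceeds $1$ and is strictly increasing in $b$. Hence $\partial_SH<0$ at $S=0$, and $\partial_SH>0$ at $S=R$.

Every minimizer of $H(R,\cdot)$ on $[0,R]$ is therefore an interior critical point, and so gives a balanced triple. It remains to show that

$$
H_*(R):=\min_{0\le S\le R}H(R,S)\ge\Psi(A).
$$

At a minimizer $S$, Lemma 6 gives

$$
\partial_RH=\frac{nf_0}{F_0^2}\Big((1-t)\frac{f_t}{f_0}F_0+tkF_1-F_t\Big)\le0.
$$

The function $H_*$ is continuous, and $H_*(R+\varepsilon)\le H(R+\varepsilon,S)$ for $\varepsilon>0$. Its upper right Dini derivative is thus nonpositive everywhere. Hence $H_*$ is nonincreasing.

Finally, $F(b,S)\le\Phi(b)\int x^n\,d\nu$, and $F(0,R)\to\int x^n\,d\nu$ as $R\to\infty$. Fix $0<b_0<\Phi^{-1}(A)$. For large $R$ it follows that $b(R,S)\ge b_0$ for all $S\in[0,R]$. Then

$$
H_*(R)\ge\frac{F(tb_0,(1-t)R)}{F(0,R)},
$$

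and the right side tends to $\Phi(tb_0)$ as $R\to\infty$. By monotonicity, $H_*(R)\ge\Phi(tb_0)$ for every $R$. Let $b_0\uparrow\Phi^{-1}(A)$. ∎

## 4. Proof of Proposition 3

Assume first that $\varphi_1$ is bounded, that $A:=I_1/I_0>1$, and that

$$
\varphi_0(r)^n=\sum_{j=1}^\ell a_j\min(r,R_j)^n,\qquad a_j,R_j>0. \tag{16}
$$

For each $j$, take the balanced triple $(R_j,S_j,b_j)$ given by Lemma 7 for this $A$. We attach the index $j$ to the associated objects.

Each map $z\mapsto r_j(z)$ is an increasing $C^1$ diffeomorphism, and the statement of Lemma 5 is invariant under such changes of parameter. We therefore use $r$ as a common parameter and regard each $x_j$ as a function of $r$. Primes now denote derivatives in $r$.

Define $\xi(r)$ by

$$
\int_{\xi(r)}^\infty\varphi_1^n\,d\nu=\sum_ja_j\int_{x_j(r)}^\infty\psi_{1,j}^n\,d\nu. \tag{17}
$$

The right side is $C^1$ with negative derivative. It decreases from $\sum_ja_jF_{1,j}=AI_0=I_1$ to $0$. Since $\varphi_1$ is continuous and nondecreasing, $\xi$ is a $C^1$ map into $\{\varphi_1>0\}$ with $\xi'>0$. Equation (17) also gives

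$$
(\sup\varphi_1)^ne^{-\xi^p}\ge a_jb_j^ne^{-x_j^p}.
$$

So $\xi^p-x_j^p$ is bounded above, and Lemma 5 applies for every $j$.

Put $\zeta=(1-t)r+t\xi$, and define $Y_j>0$ by $Y_j^nw(\xi)\xi'=\psi_{1,j}(x_j)^nw(x_j)x_j'$. Differentiating (17) gives

$$
\varphi_1(\xi)^n=\sum_ja_jY_j^n.
$$

By (3), (16) and the triangle inequality in the weighted $\ell^n$ norm,

$$
\varphi_t(\zeta)^n\ge\big((1-t)\varphi_0(r)+t\varphi_1(\xi)\big)^n
\ge\sum_ja_j\big((1-t)\psi_{0,j}(r)+tY_j\big)^n.
$$

Multiply by $w(\zeta)\zeta'$ and integrate. Lemmas 5 and 7 give

$$
I_t\ge\int_0^\infty\varphi_t(\zeta)^nw(\zeta)\zeta'\,dr
\ge\sum_ja_jF_{t,j}\ge\Psi(A)\sum_ja_jF_{0,j}=\Psi(A)I_0.
$$

For the general case, let $g(s)=\varphi_0(s^{1/n})^n$. Interpolate linearly between $(0,0)$ and finitely many points of the graph of $g$, and extend by a constant to the right. This gives a concave nondecreasing minorant of $g$ of the form $\sum_ja_j\min(s,s_j)$.

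Refine the nodes and multiply by constants increasing strictly to $1$. We obtain functions $\tilde\varphi_0\le\varphi_0$ of the form (16) whose integrals satisfy $\tilde I_0<I_0$ and $\tilde I_0\to I_0$.

For each such function, let $\tilde\varphi_1=\min(\varphi_1,M)$, with $M$ so large that $\tilde I_1>\tilde I_0$. Condition (3) still holds for $\tilde\varphi_0,\tilde\varphi_1$, so $I_t\ge\Psi(\tilde I_1/\tilde I_0)\tilde I_0$. Let $M\to\infty$, and then let $\tilde I_0\to I_0$. This proves Proposition 3, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

Put $M_j(b)=\int(x+b)^j\,d\nu$, so that $M_j(0)=\Gamma(1+j/p)$. Then

$$
\frac{\Phi(b)\Phi''(b)}{\Phi'(b)^2}=\frac{n-1}n\,\frac{M_n(b)M_{n-2}(b)}{M_{n-1}(b)^2}. \tag{18}
$$

At $b=0$ this equals $1-q_{n,p}$.

**Part 2.** Let $c=1/p$ and $s=1+(n-1)/p$. The product formula for $\Gamma$ and Bernoulli's inequality give

$$
\frac{\Gamma(s)^2}{\Gamma(s+c)\Gamma(s-c)}
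=\prod_{j\ge0}\Big(1-\frac{c^2}{(s+j)^2}\Big)
>\prod_{j\ge0}\Big(1-\frac1{(s+j)^2}\Big)^{c^2}
=\Big(\frac{s-1}s\Big)^{c^2}.
$$

Using Bernoulli's inequality again,

$$
1-q_{n,p}<\frac{n-1}n\Big(1+\frac p{n-1}\Big)^{1/p^2}
<\frac{n-1}n\Big(1+\frac1{p(n-1)}\Big)=1-\frac{p-1}{pn}.
$$

In particular, $q_{n,p}>0$.

**Part 1.** Let $q=q_{n,p}$. We show that $\Phi^q$ is strictly concave on $[0,\infty)$. For this it suffices to show that (18) is strictly smaller at each $b>0$ than at $0$. We use the classical sign-change method for comparing moments; compare [KPB].

Fix $b>0$. Let $g(y)=w(y-b)$ for $y>b$, and $g(y)=0$ for $0<y\le b$. The moments of $g$ are the numbers $M_j(b)$. Choose $a,C>0$ so that $\tilde g(y)=Cw(ay)$ has the same moments of orders $n-2$ and $n-1$ as $g$.

On $(0,b]$ we have $g<\tilde g$. On $(b,\infty)$,

$$
y^{1-p}\frac d{dy}\log\frac g{\tilde g}
=\frac{(p-1)b}{y^p(y-b)}+pa^p-p\Big(1-\frac by\Big)^{p-1},
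$$

and the right side is strictly decreasing. Hence $\{g>\tilde g\}$ is an interval $(y_1,y_2)$. It is nonempty because the moments of order $n-2$ agree. It is bounded, since otherwise $\int y^{n-2}(y-y_1)(g-\tilde g)\,dy$ would be positive, whereas this integral is zero. Therefore

$$
\int_0^\infty y^n(g-\tilde g)\,dy=\int_0^\infty y^{n-2}(y-y_1)(y-y_2)(g-\tilde g)\,dy<0.
$$

The quotient of moments in (18) is the same for $\tilde g$ as for $w$. So (18) is less than $1-q$ for $b>0$, which means that $(\Phi^q)''(b)<0$.

Theorem 1 now gives

$$
\mu((1-t)K+tL)^q\ge\Phi(tb)^q\mu(K)^q
\ge\big(1-t+t\Phi(b)^q\big)\mu(K)^q=(1-t)\mu(K)^q+t\mu(L)^q.
$$

The second inequality is strict if $b>0$ and $0<t<1$. If both sets are star-shaped, take $K$ to be the one of smaller measure.

**Part 3.** By part 1, it remains to show that no exponent larger than $q_{n,p}$ works for convex bodies containing the origin. After a linear change of variables, we may assume that $V(e_n)=1$. For $\varepsilon,R>0$ and $b\ge0$, let

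$$
K_b=\{(x',x_n):|x'|\le\varepsilon(x_n+b),\ x_n\le R\}.
$$

These are homothetic convex bodies containing the origin, and $\frac12K_0+\frac12K_b=K_{b/2}$.

Let $\kappa$ be the volume of the unit ball of $\mathbb R^{n-1}$. Letting first $\varepsilon\to0$ and then $R\to\infty$, we obtain

$$
\frac{n\,\mu(K_b)}{\kappa\,\varepsilon^{n-1}M_n(0)}\longrightarrow
\widehat\Phi(b):=\frac n{M_n(0)}\int_{-b}^\infty(s+b)^{n-1}e^{-V(se_n)}\,ds.
$$

We have $V(se_n)=s^p$ for $s\ge0$, and $e^{-V(se_n)}=1+O(b^p)$ for $-b\le s\le0$. Integration by parts therefore gives

$$
\widehat\Phi(b)=\Phi(b)+O(b^{n+p})=\Phi(b)+o(b^2)\qquad(b\to0).
$$

Suppose that (1) holds with some $q>0$ for all convex bodies containing the origin. Passing to the limit gives

$$
\widehat\Phi(b/2)^q\ge\tfrac12\widehat\Phi(0)^q+\tfrac12\widehat\Phi(b)^q .
$$

Taylor expansion at $b=0$ yields $(\Phi^q)''(0)\le0$. By (18), this says that $q\le q_{n,p}$. ∎
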